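\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\ba}{\boldsymbol a}

\begin{document}

\title[Moments and ratios with large shifts]{Counterexamples to the moments and ratios conjectures with large shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In their uniform form, the shifted moments and ratios conjectures for the Riemann zeta-function predict an error term $O(T^{1/2+\eps})$ for imaginary shifts up to $T^{1-\eps}$. We show unconditionally that this is false. For every $\theta>\frac12$ the prediction fails for the sixth moment with shifts up to $T^\theta$, and in the full range there is no power saving common to all moments. For Dirichlet $L$-functions to a prime modulus $q$, the square-root error term fails for all high moments with shifts up to $q^\theta$, however small $\theta>0$ is.
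\end{abstract}

\maketitle

\section{Introduction}

\subsection{Shifted moments of the Riemann zeta-function}
The recipe of Conrey, Farmer, Keating, Rubinstein and Snaith~\cite{CFKRS} predicts that, for $\bu\in\R^k$ and $\bv\in\R^\ell$, the product
\[
Z_{\bu,\bv}(t):=\prod_{j=1}^k\zeta(\tfrac12+it+iu_j)\prod_{j=1}^\ell\zeta(\tfrac12-it-iv_j)
\]
is approximated on average over $t$ by
\begin{equation}\label{recipe}
R_{\bu,\bv}(t):=\sum_{|I|=|J|}c_{I,J}(\bu,\bv)\prod_{j\in I}\chi(\tfrac12+it+iu_j)\prod_{j\in J}\chi(\tfrac12-it-iv_j).
\end{equation}
Here $I\subseteq\{1,\dots,k\}$, $J\subseteq\{1,\dots,\ell\}$ and $\chi(s)=\zeta(s)/\zeta(1-s)$. The diagonal coefficient is
\[
c_{\emptyset,\emptyset}(\bu,\bv)=\mathcal A(\bu,\bv)\prod_{j,j'}\zeta(1+iu_j-iv_{j'}),
\]
where $\mathcal A$ is an absolutely convergent Euler product, bounded in terms of $k$ and $\ell$. One obtains $c_{I,J}$ from it by exchanging $(u_j)_{j\in I}$ with $(v_j)_{j\in J}$. We call $(\bu,\bv)$ \emph{separated} if its $k+\ell$ entries are at distance at least $1$ from each other. For separated shifts of size at most $T$ one has
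\begin{equation}\label{cbound}
c_{I,J}(\bu,\bv)\ll(\log T)^{k\ell}.
\end{equation}

Fix a real smooth function $w$, supported in $[1,2]$ and not identically zero, and let
\[
\mathcal E_{k,\ell}(T,U):=\sup_{\bu,\bv}\bigg|\int_\R\big(Z_{\bu,\bv}(t)-R_{\bu,\bv}(t)\big)w(t/T)\,dt\bigg|,
\]
where the supremum is over separated shifts with entries in $[-U,U]$.

The recipe was extended to quotients of zeta-functions by Conrey, Farmer and Zirnbauer~\cite{CFZ}. Conrey and Snaith formulated the resulting ratios conjecture with error term $O(T^{1/2+\eps})$, uniformly for shifts with imaginary parts $O(T^{1-\eps})$; see~\cite[(2.11)]{CS1} for the range and~\cite[Conjecture~1]{CS2} for an arbitrary number of factors. By partial integration, the case with no denominators implies the following statement.

\begin{conjecture}[Uniform shifted moments conjecture]\label{c1}
For $k,\ell\geq1$, $\theta<1$ and $\eps>0$ one has $\mathcal E_{k,\ell}(T,T^\theta)\ll T^{1/2+\eps}$.
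\end{conjecture}

The known results support the use of the recipe for large shifts. Bettin~\cite{Bet} obtained the asymptotic for the second moment with shifts up to $T^{2-\eps}$. Kovaleva~\cite{Kov} did the same for the correlation of two squares of $|\zeta|$ with shifts up to $T^{3/2-\eps}$, and another fourth moment with large shifts was evaluated by Young~\cite[Section~6]{You1}. For small shifts, Ye~\cite{Ye} has recently proved a case of the two-over-two ratios formula under the Riemann hypothesis.

Terms missed by the recipe are known in other families. The third moment of quadratic Dirichlet $L$-functions has a term of size $X^{3/4}$~\cite{DGH,DW}, and there is an extra term in the second moment along thin cosets of characters~\cite{GY,You2}. We are not aware of an earlier example for the zeta-function which exceeds the square-root error term. Our first result disproves Conjecture~\ref{c1} whenever $k,\ell\geq2$.

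\begin{theorem}\label{t1}
Let $k,\ell\geq2$.
\begin{enumerate}
\item[(i)] If $k+\ell\geq5$ and $\frac12<\theta\leq\frac{10}{17}$, then $\mathcal E_{k,\ell}(T,T^\theta)=\Omega\big(T^{\frac12+\frac{2\theta-1}6}\big)$.
\item[(ii)] If $\frac23<\theta<1$, then $\mathcal E_{k,\ell}(T,T^\theta)=\Omega\big(T^{\frac12+\frac\theta{12}}\big)$.
\end{enumerate}
\end{theorem}

Since $\mathcal E_{k,\ell}(T,U)$ increases with $U$, the conjectured bound fails for the sixth and all higher moments for every $\theta>\frac12$, and for the fourth moment for every $\theta>\frac23$. The failure does not come from the common replacement of the $\chi$-factors by a power of $t/2\pi$, as these are kept exactly in~\eqref{recipe}. Nor can it be repaired by changing the arithmetic factor: we use only that the $c_{I,J}$ depend on the shifts alone and satisfy~\eqref{cbound}.

One might hope to save the conjecture by replacing $\frac12$ with a larger constant. The next result shows that no constant less than $1$ will do for all moments.

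\begin{theorem}\label{t2}
Let $k,\ell\geq3$. For every $\eta>0$ there exists $\theta<1$ such that
\[
\mathcal E_{k,\ell}(T,T^\theta)=\Omega\big(T^{1-\frac1{\min(k,\ell)}-\eta}\big).
\]
\end{theorem}

Both theorems are unconditional. Under the Riemann hypothesis they remain true with any number of zeta-functions in the denominator (see Corollary~\ref{cratios} below).

The proofs do not evaluate any moment. By averaging over the shifts against a measure of bounded mass, we replace each zeta-function by a short Dirichlet polynomial or by a single $\chi$-factor. This way of passing from shifted moments to Dirichlet polynomials is used in~\cite{CK,BC}; in the setting of ratios, it is used in~\cite{WX} to extract individual terms and in~\cite{Lee} to isolate a single additive shift. The new ingredient is the choice of the shifts. In Theorem~\ref{t1} the off-diagonal terms $(1+1/n)^{it}$ resonate with a quotient of two $\chi$-factors and leave an exponential sum. We arrange for its phase to have an inflection point at which the derivative is a multiple of $2\pi$. A sum of length $A$ is then coherent over $A^{2/3}$ terms rather than the usual $A^{1/2}$.

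Creating the inflection point requires $U^2/T$ to be large, so the construction stops at $\theta=\frac12$. We do not know whether Conjecture~\ref{c1} holds for $\theta\leq\frac12$. In particular, our results say nothing against the conjectures for bounded shifts, or against the two-over-two ratios formula, which has $k=\ell=1$.

\subsection{Shifted moments of Dirichlet $L$-functions}
In the conductor aspect there is no such threshold. For a prime $q\geq5$ let
\[
M_q(\bu,\bv):=\sideset{}{^+}\sum_{\psi\bmod q}\ \prod_{j=1}^kL(\tfrac12+iu_j,\psi)\prod_{j=1}^\ell L(\tfrac12-iv_j,\overline\psi),
\]
where the sum is over the $(q-3)/2$ even primitive characters. Writing
\[
\sigma_{I,J}:=\sum_{j\in I}u_j-\sum_{j\in J}v_j,
\]
the prediction of~\cite{CFKRS} for this moment is
\begin{equation}\label{qrecipe}
\frac{q-3}2\sum_{|I|=|J|}c^{(q)}_{I,J}(\bu,\bv)\,q^{-i\sigma_{I,J}}\prod_{j\in I}\chi(\tfrac12+iu_j)\prod_{j\in J}\chi(\tfrac12-iv_j),
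\end{equation}
where $c^{(q)}_{I,J}=c_{I,J}(1+O(1/q))$ is $c_{I,J}$ with its Euler factor at $q$ removed. Let $\mathcal F_{k,\ell}(q,U)$ be the supremum, over separated shifts in $[-U,U]$, of the absolute difference between $M_q(\bu,\bv)$ and~\eqref{qrecipe}. The analogue of~\cite[(2.11)]{CS1} would allow shifts up to $q^{1-\eps}$. A much weaker statement is the following.

\begin{conjecture}\label{c2}
There exists $\theta>0$ such that $\mathcal F_{k,\ell}(q,q^\theta)\ll q^{1/2+\eps}$ for all fixed $k,\ell\geq1$ and $\eps>0$.
\end{conjecture}

\begin{theorem}\label{t3}
Let $k\geq3$, $\ell\geq1$ and $\theta>1/k$. Then, as $q\to\infty$ among primes,
\[
\mathcal F_{k,\ell}(q,q^\theta)=\Omega\big(q^{\frac12+\frac1{6k}}\big).
\]
In particular, Conjecture~\ref{c2} is false.
\end{theorem}

\section{The proofs of the theorems}

Fix $x_0\in(1,2)$ with $w(x_0)\neq0$ and write $t_0:=x_0T$. Let $\rho>0$ be a constant, sufficiently small in terms of $k$, $\ell$ and $x_0$. Let $V:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-\frac\rho2,\frac\rho2]$ and supported in $[-\rho,\rho]$. The function
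\[
\hat V(y):=\frac1{2\pi}\int_\R V(x)e^{ixy}\,dx
\]
is entire, real on $\R$ and rapidly decaying in horizontal strips, and $V(x)=\int_\R\hat V(y)e^{-ixy}\,dy$. Throughout, $\eps>0$ is sufficiently small and $B$ is arbitrarily large. Implied constants may depend on all fixed parameters, except that those in $O(\rho)$ and $O(\rho^2)$ do not depend on $\rho$. We write
\[
P(\tau;N,Y):=\sum_{n\geq1}\frac{V(Y\log(n/N))}{n^{1/2+i\tau}},\qquad \varphi(\tau):=\tau\log\frac{\tau}{2\pi e}.
\]
Then $P(\tau;1,1)=1$ and, by Stirling's formula,
\begin{equation}\label{stirling}
\chi(\tfrac12+i\tau)=e^{i\pi/4-i\varphi(\tau)}\big(1+O(1/\tau)\big),\qquad \tau\geq1.
\end{equation}

We begin with the two averages over a shift that we shall need. For the factors $\zeta(\frac12-it-iv_j)$ we shall always use their complex conjugates.

\begin{proposition}\label{p1}
Let $T/5\leq\tau\leq2e^\rho T$, $1/T\leq N\leq T$ and $1\leq Y\leq T^{1/2}$. Then
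\begin{equation}\label{av1}
\int_{|y|\leq T^\eps}\zeta(\tfrac12+i\tau+iYy)N^{iYy}\hat V(y)\,dy=P(\tau;N,Y)+O(T^{-B})
\end{equation}
and
\begin{equation}\label{av2}
\begin{split}
&\int_{|y|\leq T^\eps}\zeta(\tfrac12+i\tau+iy)\Big(\frac{t_0}{2\pi}\Big)^{iy}\hat V(y)\,dy\\
&\hspace{8em}=e^{i\pi/4-i\varphi(\tau)}V\Big(\log\frac\tau{t_0}\Big)+O(T^{-4/5}).
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
In~\eqref{av1} we extend the integral to $\R$, at a cost of $O(T^{-B})$, and move it to the line $\Im(y)=-1/Y$. The pole of $\zeta$ has $\Re(y)=-\tau/Y$, so its residue is $O(T^{-B})$. On the new line the Dirichlet series converges absolutely, and~\eqref{av1} follows by Fourier inversion.

For~\eqref{av2}, the functional equation, \eqref{stirling} and Weyl's bound $\zeta(\frac12+it)\ll t^{1/6+\eps}$ give, for $|y|\leq T^\eps$,
\[
\zeta(\tfrac12+i\tau+iy)=e^{i\pi/4-i\varphi(\tau)}\Big(\frac\tau{2\pi}\Big)^{-iy}\zeta(\tfrac12-i\tau-iy)+O(T^{-4/5}).
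\]
We then apply the conjugate of~\eqref{av1} with $N=\tau/t_0$ and $Y=1$. Only the term $n=1$ survives, because $2t_0/\tau\geq x_0e^{-\rho}>e^\rho$.
\end{proof}

Next, we remove the main term. Let $g(x):=w(x)-4w(4x)$. This function has integral $0$ and is supported in $\mathcal S:=[\frac14,\frac12]\cup[1,2]$. Notice that
\begin{equation}\label{half}
x_0/2\notin\mathcal S.
\end{equation}
For any numbers of shifts we put
\begin{align*}
M(\bu,\bv)&:=\int_\R Z_{\bu,\bv}(t)g(t/T)\,dt,\\
\lambda_{I,J}(t)&:=\sum_{j\in I}\log(t+u_j)-\sum_{j\in J}\log(t+v_j).
\end{align*}
Consider a family of separated shifts $(\bu,\bv)$, depending on $T$, whose entries are bounded by $U$, where $T^{\delta_0}\leq U=o(T)$ for some fixed $\delta_0>0$. We call the family \emph{non-resonant} if, for each of its members and all $I,J$ with $|I|=|J|\geq1$, there is $\Lambda\geq T^{\delta_0}$ such that
\begin{equation}\label{nonres}
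|\lambda_{I,J}(Tx)|\asymp\Lambda/T
\end{equation}
uniformly for $x$ in a fixed complex neighbourhood of $\mathcal S$. Since $\lambda_{I,J}(t)=\sigma_{I,J}/t+O(U^2/T^2)$, condition~\eqref{nonres} holds whenever $|\sigma_{I,J}|\gg U$. It also holds if $J=\{j\}$ and $|\sigma_{I,J}|\geq T^{\delta_0}$, because then $\lambda_{I,J}(t)=\log(1+\sigma_{I,J}/(t+v_j))$.

\begin{proposition}\label{p2}
Let $k'\leq k$ and $\ell'\leq\ell$. Let $(\bu,\bv)\in\R^{k'}\times\R^{\ell'}$ run over a non-resonant family with entries bounded by $U$. Then
\[
M(\bu,\bv)\ll\mathcal E_{k,\ell}(T,CU)+\mathcal E_{k,\ell}(T/4,CU)+(\log T)^{k\ell},
\]
where $C$ depends only on $k$ and $\ell$.
\end{proposition}
\begin{proof}
Assume first that $k'=k$ and $\ell'=\ell$. It suffices to show that
\[
\int_\R R_{\bu,\bv}(t)g(t/T)\,dt\ll(\log T)^{k\ell}.
\]
The term $I=J=\emptyset$ vanishes, since $g$ has integral $0$. In any other term the product of the $\chi$-factors is $e^{-if(t)}+O(1/T)$ with $f'=\lambda_{I,J}$, by~\eqref{stirling}. By~\eqref{nonres} and Cauchy's estimates, on $\mathcal S$ the first derivative of $x\mapsto f(Tx)$ has size $\asymp\Lambda$ and each higher derivative is $O(\Lambda)$. Repeated integration by parts shows that $\int e^{-if(t)}g(t/T)\,dt\ll T^{-B}$, and we conclude by~\eqref{cbound}.

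In general, we supply the missing shifts by the numbers $10^j(k+\ell)U+y_j$, where $j=1,2,\dots$ and $|y_j|\leq T^\eps$. The enlarged family is still non-resonant. Indeed, if $\sigma_{I,J}$ involves a new shift, then the largest such shift dominates and $|\sigma_{I,J}|\gg U$. By~\eqref{av1} with $N=Y=1$, integrating against $\prod_j\hat V(y_j)\,dy_j$ replaces each new factor by $1+O(T^{-B})$. Thus the general case follows from the first.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}
We treat the two cases together. Let $\kappa>0$ be small in terms of $k$ and $\ell$. In case (i) we can assume $k\geq3$, by conjugation, and we take
\[
k'=3,\quad\ell'=2,\qquad A:=[\kappa^2T^{2\theta-1}],\quad A':=[\kappa^{-3}T^{2-3\theta}].
\]
Here $A'\geq A^{4/3}$ for large $T$, since $\theta\leq\frac{10}{17}$. In case (ii) we take
\[
k'=\ell'=2,\qquad A:=[\kappa T^{\theta/2}],\quad A':=1.
\]
In both cases the claimed lower bound is $T^{1/2}A^{1/6}$. We set
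\[
N:=AA',\qquad W:=2\pi AN,\qquad D:=\frac{t_0+W}{N+1}.
\]
In case (i) we have $W\sim2\pi\kappa T^\theta$ and $D\sim x_0\kappa T^\theta$, whereas in case (ii) we have $W\sim2\pi\kappa^2T^\theta$ and $D\asymp T^{1-\theta/2}$. Thus, for large $T$,
\[
3D\leq W\leq7\kappa T^\theta,\qquad N\leq T^{1/2}\leq D,\qquad A+A'=o(D).
\]
Numbering the shifts from $0$, we let
\begin{equation}\label{shifts}
\begin{aligned}
u_0&=W,& u_1&=4\pi A-D,& u_2&=2\pi(A+A')-D,\\
v_0&=W-D,& v_1&=0.
\end{aligned}
\end{equation}
In case (ii) there is no zeta-function attached to $u_2$. Our family consists of all the shifts obtained from~\eqref{shifts} by moving $u_2$ by at most $(A')^{3/4}$ and each of the others by at most $A^{1/2}$. Their entries are bounded by $U=2W$.

We check that this family is non-resonant. Any two entries differ by $\gg D$, except that $u_2-u_1\sim2\pi A'$ in case (i). This gives the separation, as well as~\eqref{nonres} for $|I|=1$. If $|I|=2$, then $J=\{0,1\}$. For $I=\{1,2\}$ we have $|\sigma_{I,J}|\gg W$. For $I=\{0,j\}$ we have
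\[
\lambda_{I,J}(t)=\log\bigg(1+\frac{\sigma_{I,J}\,t+u_0u_j-v_0v_1}{(t+v_0)(t+v_1)}\bigg).
\]
Since $WD\sim2\pi At_0$ and $W=o(T)$, the numerator is $2\pi A(2t-t_0)+o(AT)$ if $j=1$ and $2\pi A't+o(A'T)$ if $j=2$. In view of~\eqref{half}, condition~\eqref{nonres} holds with $\Lambda=A$ and $\Lambda=A'$ respectively.

From now on $u_j$ and $v_j$ denote the values in~\eqref{shifts}. We average $M$ over the family by Proposition~\ref{p1}, using~\eqref{av2} for the shifts $u_0,v_0$ and~\eqref{av1} for the others. This produces the integral
\begin{multline*}
\mathcal I:=\int_\R G(t)e^{-i\varphi(t+u_0)+i\varphi(t+v_0)}P(t+u_1;A,A^{1/3})\\
\times P(t+u_2;A',(A')^{1/2})\,\overline{P(t;N,1)}\,dt,
\end{multline*}
where
\[
G(t):=g\Big(\frac tT\Big)V\Big(\log\frac{t+u_0}{t_0}\Big)V\Big(\log\frac{t+v_0}{t_0}\Big).
\]
In case (ii) the second polynomial is identically $1$, so the formula is correct there too. The three polynomials are trivially $O(A^{1/6})$, $O(1)$ and $O(T^{1/4})$, and $\hat V$ is integrable. Hence
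\begin{equation}\label{IM}
\mathcal I\ll\sup|M|+T^{9/20}A^{1/6},
\end{equation}
with the supremum taken over the family.

We now expand the polynomials. Let $a,a',b$ be the variables of summation, and write $n:=aa'$ and
\[
\omega(a,a'):=V\big(A^{1/3}\log(a/A)\big)V\big((A')^{1/2}\log(a'/A')\big).
\]
On the support of $\omega$ we have $n=N(1+O(A^{-1/3}))$. Then
\[
\mathcal I=\sum_{a,a',b}\frac{\omega(a,a')V(\log(b/N))}{a^{iu_1}(a')^{iu_2}\sqrt{nb}}\int_\R G(t)e^{if(t)}\,dt,
\]
where $f(t):=t\log(b/n)-\varphi(t+u_0)+\varphi(t+v_0)$. We have
\[
f'(t)=\log\frac bn-\log\Big(1+\frac D{t+v_0}\Big),\qquad f^{(j)}(t)\ll\frac D{T^j}\quad(j\geq2).
\]
Also, $G$ is supported in $|\log(t/t_0)|\leq2\rho$ and $G^{(j)}\ll T^{-j}$. Since $t_0+v_0=DN$, the second logarithm in $f'$ is $(1+O(\rho))/N$ on the support of $G$. Thus, if $b\neq n+1$ then $|f'(t)|\gg1/N\asymp D/T$, and the integral is $O(T^{-B})$ by repeated integration by parts.

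If $b=n+1$, there is a single stationary point $t_n:=Dn-v_0\sim t_0$. As $t_n+u_0=D(n+1)$, we find
\begin{gather*}
f''(t_n)=\frac1{Dn(n+1)},\\
f(t_n)=-W\log\Big(1+\frac1n\Big)-D\log n-D\log\frac D{2\pi e}.
\end{gather*}
Moreover $G(t_n)=w(x_0)+o(1)$ and $V(\log(b/N))=1$. The method of stationary phase, with large parameter $D$, then gives
\begin{equation}\label{Isum}
|\mathcal I|=\sqrt{2\pi D}\,\bigg|\sum_{a,a'}\omega(a,a')\big(w(x_0)+o(1)\big)e^{i\Psi(a,a')}\bigg|+O(1),
\end{equation}
where the $o(1)$ is uniform and
\[
\Psi(a,a'):=-4\pi A\log a-2\pi(A+A')\log a'-W\log\Big(1+\frac1{aa'}\Big).
\]

It remains to see that there is no cancellation in this sum. We write $a=A(1+x)$ and $a'=A'(1+x')$. Then $|x|\leq2\rho A^{-1/3}$ and $|x'|\leq2\rho(A')^{-1/2}$, with $x'=0$ in case (ii). The function $W(\log(1+1/n)-1/n)$ has derivative $O(W/N^3)=O(1/N)$, so it varies by $o(1)$ on the support of $\omega$. Therefore
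\begin{align*}
\Psi(a,a')-\Psi(A,A')&=-4\pi A\log(1+x)-2\pi(A+A')\log(1+x')\\
&\qquad-2\pi A\Big(\frac1{(1+x)(1+x')}-1\Big)+o(1)\\
&=-2\pi Ax-2\pi A'x'\\
&\qquad+O\big(A|x|^3+A|xx'|+(A+A')x'^2\big)+o(1),
\end{align*}
since the terms in $x^2$ cancel. The numbers $Ax$ and $A'x'$ are integers, and the error terms are $O(\rho^2)$; in case (i) this uses $A'\geq A^{4/3}$. Hence $\Psi$ is constant modulo $2\pi$ up to $O(\rho^2)$, and~\eqref{Isum} yields
\[
|\mathcal I|\gg D^{1/2}A^{2/3}(A')^{1/2}\asymp T^{1/2}A^{1/6}.
\]
By~\eqref{IM} and Proposition~\ref{p2} we obtain
\[
\mathcal E_{k,\ell}(T,2CW)+\mathcal E_{k,\ell}(T/4,2CW)\gg T^{1/2}A^{1/6}
\]
for all large $T$. If $\kappa\leq1/(56C)$, then $2CW\leq(T/4)^\theta$ and the theorem follows.

\subsection{Proof of Theorem~\ref{t2}}
Let $m:=\min(k,\ell)-1\geq2$. We can assume $\eta<\frac14$. We shall use $m$ pairs of $\chi$-factors to imitate a single term $(1+1/n)^{-it}$ to high order. The shifts come from a real solution of the Prouhet--Tarry--Escott problem, that is, from two polynomials with real roots which differ by a constant.

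Let $\beta_1,\dots,\beta_m$ be algebraically independent real numbers and let $p(z):=\prod_j(z-\beta_j)$. For small $c>0$ the polynomial $p(z)-c$ has simple real roots $\alpha_j=\beta_j+c/p'(\beta_j)+O(c^2)$. We claim that, if $c$ is small enough, then
\begin{equation}\label{pte}
\sum_{j\in I}\alpha_j\neq\sum_{j\in J}\beta_j\qquad\text{whenever }1\leq|I|=|J|<m.
\end{equation}
For $I\neq J$ this follows by continuity. For $I=J$ it suffices to have $\sum_{j\in I}1/p'(\beta_j)\neq0$. This sum is a rational function of $\beta_1,\dots,\beta_m$ with rational coefficients. It is not identically zero, since it has a pole along $\beta_j=\beta_{j'}$ for $j\in I$ and $j'\notin I$. The claim follows, and we fix such a $c$.

Let $n:=[T^\eta]$ and $U:=t_0(cn)^{-1/m}$. For $1\leq j\leq m$ we take $v_j:=\beta_jU$, and we define the monic polynomials
\[
F(t):=\prod_{j=1}^m(t+v_j),\qquad\tilde F(t):=\Big(1+\frac1n\Big)F(t)-\frac{(t-t_0)^m}n.
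\]
As $T\to\infty$ we have, coefficient by coefficient,
\[
(-U)^{-m}\tilde F(-Uz)=\Big(1+\frac1n\Big)p(z)-\frac{(z+(cn)^{1/m})^m}n\longrightarrow p(z)-c.
\]
Thus $\tilde F(t)=\prod_{j=1}^m(t+u_j)$ with $u_j=(\alpha_j+o(1))U$ real. Finally, we let $u_0:=KU$ and $v_0:=3KU$, where $K:=1+\sum_j(|\alpha_j|+|\beta_j|)$. Our family is obtained by moving $u_0,v_0$ by at most $nT^\eps$ and the other shifts by at most $T^\eps$.

The entries are $O(U)$ and, by~\eqref{pte} and the choice of $K$, they are separated. For the same reasons $|\sigma_{I,J}|\gg U$ for all non-empty $I,J$ of equal size, except for $I=J=\{1,\dots,m\}$. In that case
\[
\lambda_{I,J}(t)=\log\frac{\tilde F(t)}{F(t)}+O(T^{\eps-1})=\frac1n\Big(1-\Big(1-\frac{t_0}t\Big)^m+o(1)\Big).
\]
The only possible real zero of $1-(1-t_0/t)^m$ is $t_0/2$. By~\eqref{half}, condition~\eqref{nonres} holds with $\Lambda=T/n$, and so the family is non-resonant.

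We average using~\eqref{av1} with $(N,Y)=(n,n)$ for $u_0$ and $(N,Y)=(n+1,n)$ for $v_0$. Each of the two polynomials consists of a single term. For the other $2m$ shifts we use~\eqref{av2}. We obtain
\begin{equation}\label{IM2}
\frac1n\int_\R G(t)e^{if(t)}\,dt\ll\sup|M|+T^{1/5},
\end{equation}
where
\begin{align*}
G(t)&:=g\Big(\frac tT\Big)\prod_{j=1}^mV\Big(\log\frac{t+u_j}{t_0}\Big)V\Big(\log\frac{t+v_j}{t_0}\Big),\\
f(t)&:=t\log\Big(1+\frac1n\Big)-\sum_{j=1}^m\big(\varphi(t+u_j)-\varphi(t+v_j)\big).
\end{align*}
By construction,
\[
f'(t)=\log\frac{(1+1/n)F(t)}{\tilde F(t)}=\log\bigg(1+\frac{(t-t_0)^m}{n\tilde F(t)}\bigg).
\]
We write $t=t_0(1+x)$ and $\Lambda_0:=t_0/n$. The function $(f(t)-f(t_0))/\Lambda_0$ is holomorphic for $|x|<\frac12$, has a zero of order exactly $m+1$ at $x=0$, and converges uniformly to $\int_0^xy^m(1+y)^{-m}\,dy$. Since $\rho$ is small, on the support of $G$ it therefore equals $\xi^{m+1}/(m+1)$ for a real analytic change of variables $\xi=\xi(x)$. Here $\xi'(0)=1+o(1)$, and the derivatives of $\xi$ and of its inverse are bounded uniformly in $T$. By the asymptotic formula for a degenerate stationary point~\cite[Chapter~VIII, Section~1.3]{Ste},
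\[
\int_\R G(t)e^{if(t)}\,dt=t_0\Lambda_0^{-\frac1{m+1}}\bigg(w(x_0)\int_\R e^{i\xi^{m+1}/(m+1)}\,d\xi+o(1)\bigg).
\]
The last integral has real part $2(m+1)^{-m/(m+1)}\Gamma(\frac1{m+1})\cos\frac\pi{2m+2}>0$. Thus~\eqref{IM2} gives
\[
\sup|M|\gg(T/n)^{\frac m{m+1}}\geq T^{1-\frac1{m+1}-\eta}.
\]
Since $U\asymp T^{1-\eta/m}$, the theorem follows from Proposition~\ref{p2}, with $\theta=1-\frac\eta{2m}$.

\subsection{Proof of Theorem~\ref{t3}}
Here there is no integral over $t$ to remove the main term. Instead, we shall find a term which oscillates in $\log q$ at a frequency that does not occur in~\eqref{qrecipe}.

Let $A$ be a large integer and let
\[
N:=k!A^k,\qquad Q:=\tfrac34N,\qquad h_k:=\sum_{j=1}^k\frac1j,\qquad v:=\frac{\pi A}{6h_k}.
\]
We take the shifts
\[
u_j:=4v+2\pi jA\quad(1\leq j\leq k),\qquad v_1:=v,\qquad v_j:=10jk^2A\quad(2\leq j\leq\ell).
\]
For $\ba\in\N^k$ we write $n:=a_1\cdots a_k$, $x_j:=\log(a_j/(jA))$ and
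\[
\omega(\ba):=\prod_{j=1}^kV(A^{1/3}x_j)\prod_{j=2}^kV\big(A^{1/2}(jx_j-x_1)\big).
\]
Then $\sum_{\ba}\omega(\ba)\asymp A^{\frac23+\frac{k-1}2}\asymp Q^{1/2}A^{1/6}$, and $n=N(1+O(A^{-1/3}))$ on the support of $\omega$.

Formula~\eqref{av1} holds with the same proof for $L(s,\psi)$, where $\psi$ is primitive of conductor $q\asymp Q$, with $Q$ in place of $T$ and the coefficients twisted by $\psi$. As there is no pole, it holds for all $|\tau|\leq Q$, and we may allow lengths up to $2Q$. We use it with parameters $(jA,A^{1/3})$ for $u_j$, $(N/4,1)$ for $v_1$, and $(1,1)$ for the other $v_j$. We then insert the last $k-1$ factors of $\omega$ by Fourier inversion, which amounts to moving the $u_j$ by a further $O(A^{1/2}Q^\eps)$. In this way we obtain a complex measure $\mu$ of bounded total variation, independent of $q$ and supported on shifts within $A^{2/3}$ of those above, such that
\[
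\int M_q\,d\mu=\sum_{\ba,b}\frac{\omega(\ba)V(\log(4b/N))\,b^{iv}}{a_1^{iu_1}\cdots a_k^{iu_k}\sqrt{nb}}\sideset{}{^+}\sum_{\psi\bmod q}\psi(n)\overline\psi(b)+O(Q^{-B}).
\]

Let $q$ be a prime with $|q/Q-1|\leq A^{-1/2}$. Since $a_j,b<q$, the sum over $\psi$ is $\frac{q-1}2-1$ if $n\equiv\pm b\pmod q$ and $-1$ otherwise. As $n\sim\frac43Q$ and $b=(\frac13+O(\rho))Q$, the congruence holds only for $b=n-q$. To bound the contribution of the term $-1$, we compare the sum over $b$ with an integral and integrate by parts, obtaining
\[
\sum_bV(\log(4b/N))b^{-1/2+iv}\ll Q^{1/2}A^{-1}+AQ^{-1/2}=o(Q^{1/2}).
\]
Thus, writing $S:=A^{1/6}Q^{-1/2}$ and
\[
F(x):=\sum_{\ba}\frac{\omega(\ba)\,(n-x)^{iv}}{a_1^{iu_1}\cdots a_k^{iu_k}\sqrt{n(n-x)}},
\]
we have $\frac2{q-1}\int M_q\,d\mu=F(q)+o(S)$.

The shifts in the support of $\mu$ are separated and bounded by $CA$, for a constant $C$. By~\eqref{cbound}, the same average of~\eqref{qrecipe} is $H(q)+o(S)$, where
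\[
H(x)=\int_\R x^{-i\sigma}\,d\nu(\sigma)
\]
for a measure $\nu$ which is independent of $q$ and has total variation $O((\log Q)^{k\ell})$. This measure is supported on the values taken by the $\sigma_{I,J}$. These are $0$ if $J=\emptyset$, they are $3v+2\pi jA+o(A)$ if $I=\{j\}$ and $J=\{1\}$, and they are negative otherwise. Therefore
\begin{equation}\label{gap}
\sigma\ll A\quad\text{and}\quad|\sigma-3v|\gg A\qquad\text{on the support of }\nu.
\end{equation}
Let $\Delta$ be the maximum of $\mathcal F_{k,\ell}(q,CA)$ over the primes $q\in[Q/2,2Q]$. We have shown that
\begin{equation}\label{FH}
F(x)-H(x)=O(\Delta/Q)+o(S)
\end{equation}
whenever $x$ is a prime with $|x/Q-1|\leq A^{-1/2}$.

We now extend~\eqref{FH} to all real $x$ with $|x/Q-1|\leq A^{-2/3}$. By Ingham's theorem~\cite{Ing}, the interval $[y,y+y^{5/8+\eps}]$ contains a prime for all large $y$. Hence, with $h:=Q^{0.64}$, we can choose primes $q_j\in[x+2jh,x+(2j+1)h]$ for $1\leq j\leq40$, and~\eqref{FH} holds at each of them. The coefficients in Lagrange's formula for interpolating at $x$ from these points are $O(1)$. The $40$-th derivative of $F-H$ is $O((A/Q)^{40}(\log Q)^{k\ell})$. Since $k\geq3$, we have $hA/Q\ll Q^{-1/40}$, so the remainder in Lagrange's formula is $O(Q^{-1}(\log Q)^{k\ell})=o(S)$, as required.

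Let $Y:=A^{3/4}$. We take $x=Qe^{s/Y}$ in~\eqref{FH} and integrate against $e^{3ivs/Y}V(s)\,ds$. By~\eqref{gap}, the contribution of $H$ is
\[
2\pi\int_\R Q^{-i\sigma}\,\hat V\Big(\frac{3v-\sigma}Y\Big)\,d\nu(\sigma)\ll Q^{-B}.
\]
On the other hand, $Q/(n-Q)=3+O(A^{-1/3})$ on the support of $\omega$, and so
\[
v\log(n-Qe^{s/Y})=v\log(n-Q)-3vs/Y+O(A^{-1/12}),\qquad|s|\leq\rho.
\]
Thus the contribution of $F$ is $F(Q)\int V(s)\,ds+o(S)$. It follows that
\begin{equation}\label{FQ}
F(Q)=O(\Delta/Q)+o(S).
\end{equation}

Finally, we bound $F(Q)$ from below. With $z:=x_1+\cdots+x_k$ we have
\[
\log\frac{n-Q}{N/4}=\log(4e^z-3)=4z-6z^2+O(|z|^3).
\]
To the phase $v\log(n-Q)-\sum_ju_j\log a_j$ we may add
\[
2\pi\sum_{j=1}^k(a_j-jA)=2\pi A\sum_{j=1}^kj\big(x_j+\tfrac12x_j^2+O(|x_j|^3)\big),
\]
which is a multiple of $2\pi$. The linear terms then cancel, by the choice of the $u_j$. By the choice of $v$, the quadratic terms are
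\[
\pi A\sum_{j=1}^kjx_j^2-6vz^2=\frac{\pi A}{h_k}\sum_{j<j'}\frac{(jx_j-j'x_{j'})^2}{jj'}.
\]
On the support of $\omega$ this is $O(\rho^2)$, and so are the cubic error terms. Hence the phase is constant modulo $2\pi$ up to $O(\rho^2)$, and $|F(Q)|\gg S$. By~\eqref{FQ} we obtain
\[
\Delta\gg QS\asymp Q^{\frac12+\frac1{6k}}.
\]
Since $\theta>1/k$, we have $CA\leq(Q/2)^\theta$ for large $A$, and the theorem follows.

\section{Averages of ratios}

Let $r,s\geq0$, and let $\gamma_1,\dots,\gamma_r,\delta_1,\dots,\delta_s$ have real part $\frac18$, which is inside the range~\cite[(2.11)]{CS1}. The ratios conjecture~\cite[Conjecture~1]{CS2} approximates
\[
Z_{\bu,\bv}(t)\prod_{j=1}^r\zeta(\tfrac12+it+\gamma_j)^{-1}\prod_{j=1}^s\zeta(\tfrac12-it+\delta_j)^{-1}
\]
by an expression of the form~\eqref{recipe}, with the same $\chi$-factors and with coefficients depending also on the $\gamma_j$ and $\delta_j$. These coefficients still satisfy~\eqref{cbound}, because the Euler product remains bounded and the additional zeta-functions are evaluated at points of real part at least $\frac98$. We define $\mathcal E^{r,s}_{k,\ell}(T,U)$ in the same way as $\mathcal E_{k,\ell}(T,U)$, taking the supremum also over $|\Im(\gamma_j)|,|\Im(\delta_j)|\leq U$.

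\begin{corollary}\label{cratios}
Assume the Riemann hypothesis. Then, for all $r,s\geq0$, Theorems~\ref{t1} and~\ref{t2} hold with $\mathcal E^{r,s}_{k,\ell}$ in place of $\mathcal E_{k,\ell}$.
\end{corollary}
\begin{proof}
Under the Riemann hypothesis $1/\zeta(z)$ is holomorphic and of polynomial growth for $\Re(z)\geq\frac58$ (see~\cite[Section~14.2]{Tit}). The proof of~\eqref{av1} with $N=Y=1$ then gives
\[
\int_{|y|\leq T^\eps}\frac{\hat V(y)}{\zeta(\frac58+it+iy)}\,dy=1+O(T^{-B}),\qquad t\asymp T.
\]
Thus, in the proof of Proposition~\ref{p2}, the denominators can be inserted together with the missing numerators. They carry no $\chi$-factors, so they do not change the functions $\lambda_{I,J}$. It follows that Proposition~\ref{p2} holds with $\mathcal E^{r,s}_{k,\ell}$ on the right-hand side, and this is the only point at which $\mathcal E_{k,\ell}$ enters the proofs of the two theorems.
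\end{proof}

\end{document}
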